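\documentclass[prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Decoders with a provable threshold for subsystem many-hypercube codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of quantum error-correcting codes is scalable only if a decoder can turn larger codes into lower logical error rates.
For the subsystem many-hypercube (MHC) codes, decoders for circuit-level noise have been tested numerically at levels 2 and 3.
Here we treat every level $l$ and any number of measurement rounds.
We prove that the detectors used so far, which compare checks along the same direction, allow no threshold for any decoder when the measurement sequence is cyclic or palindromic.
The same circuits contain further detectors, which compare checks along different directions, and these give a positive threshold.
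With them, minimum-weight decoding fails with probability at most $(p/p_0)^{d/2}$ per step, where $p$ is the physical error rate, $d=2^l$, and $p_0$ is independent of $l$.
This exponent is optimal.
We also construct a polynomial-time decoder with a threshold and exponent $d/2^{O(\log^* l)}$, and an untrained recurrent decoder that attains the exponent $d/2$ at each fixed level for arbitrarily long sequences.
\end{abstract}

\maketitle

\section{Introduction}

Quantum error-correcting codes with high encoding rates can lower the cost of fault-tolerant quantum computation on hardware with nonlocal gates.
Leading candidates are quantum low-density parity-check (LDPC) codes \cite{Bravyi} and concatenated codes \cite{Yamasaki}, among them the many-hypercube (MHC) codes \cite{Goto}.
Nakai and Goto introduced subsystem versions of the MHC codes, in which every measured operator has weight four at every level \cite{NG1}.
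Bharti \textit{et al.} proved the distance of these codes and of their rectangular generalizations, without addressing the circuit-level distance or the logical error rate \cite{Bharti}.

Decoding under circuit-level noise was studied by Nakai and Goto in Ref.~\cite{NG2}, using neural networks at levels 2 and 3.
They found that a cyclic measurement sequence is best at level 2 and a palindromic one at level 3.
Their recurrent networks kept their performance for sequences at least four times longer than the training data, and they estimated a threshold of about $0.2\%$ from the two levels.
It has remained open whether a threshold exists as the level grows, and whether a decoder can keep the full distance for sequences of any length.
The usual threshold proofs \cite{Dennis,Gottesman,Dumer} do not apply, because the stabilizer weight grows exponentially with the level.

Several related constructions are known.
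Neural message passing has been developed for the original MHC codes \cite{Wu}.
Changing the measurement schedule can improve a subsystem code \cite{Higgott}, and can give a threshold to the Bacon--Shor code \cite{Gidney,Alam}.
The subsystem MHC codes are subsystem products \cite{Zeng}, and single-shot correction of adversarial errors has been proved for such products of Reed--Solomon codes with growing check weight \cite{BGV}.
The closest work is Litinski's blocklet concatenation \cite{Litinski}, which arranges similar measurements in a recursive order.
It identifies ``product checks'' between adjacent layers, estimates thresholds numerically, and conjectures the distance.
The additional detectors used below are the counterparts of those checks.

In this work, we prove that the $[\![4,2,2]\!]$ subsystem MHC codes have a circuit-level threshold with the circuits and sequences of Ref.~\cite{NG2}, and that the detectors defined there are not enough to reach it.
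We analyze three decoders.
The recurrent decoder is the simplest and has the full circuit-level distance.
The minimum-weight decoder has a threshold and the optimal exponent, but we do not know how to run it efficiently.
The majority decoder has a threshold and runs in polynomial time, at a small loss in the exponent.
All results are analytical.
Our lower bounds on the threshold are extremely small, and we make no numerical comparison with neural decoders at low levels.

Section~\ref{sec:code} describes the codes, the noise, and the detectors.
Section~\ref{sec:same} proves that same-direction detectors give no threshold.
Sections~\ref{sec:rec}, \ref{sec:mw}, and \ref{sec:maj} treat the three decoders, and Sec.~\ref{sec:concl} concludes.

\section{Subsystem MHC codes}
\label{sec:code}

\subsection{Code definition}

The level-$l$ code has $4^l$ qubits at the points of $\{1,2,3,4\}^l$.
For a direction $a\in[l]=\{1,\dots,l\}$, an $a$-line is a set of four qubits that differ only in coordinate $a$.
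The checks are $XXXX$ and $ZZZZ$ on each line.
There are $2^l$ logical qubits, and the distance is $d=2^l$ \cite{NG1,Bharti}.

We identify a set of qubits with a vector in $H^{\otimes l}$, where $H=\F^4$, and write $\langle\cdot,\cdot\rangle$ for the inner product modulo 2.
Let $E\subset H$ be the even-weight subspace, and let
\begin{equation}
\one=(1111),\quad z_1=(1100),\quad z_2=(0110).
\end{equation}
The logical $Z$ operators have supports $\bar z_j=\bigotimes_a z_{j_a}$ for $j\in\{1,2\}^l$.
The logical $X$ operators have supports in $E^{\otimes l}$, which is orthogonal to every line.
Hence the $\bar z_j$ are linearly independent modulo the span of the lines.

\subsection{Measurement sequence and noise}

Step $t$ measures both checks on all lines in one direction $a(t)$, an operation denoted by $\hat x_{a(t)}$.
The \emph{cyclic} sequence repeats $\hat x_1\cdots\hat x_l$, and the \emph{palindromic} sequence repeats $\hat x_1\cdots\hat x_l\hat x_l\cdots\hat x_1$.
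We regard $a(t)$ as defined for all integers $t$.
For an integer $\kappa\ge1$, we call a sequence \emph{$\kappa$-mixing} if any $L$ consecutive steps contain at least $\min(l,L/\kappa)$ different directions.
Both sequences are $2$-mixing, also when preceded by the encoding steps $\hat x_l\cdots\hat x_1$ of Ref.~\cite{NG2}.
Repeating each step a bounded number of times only multiplies $\kappa$ by a constant.
All sequences below are $\kappa$-mixing.

Each line is measured with two ancillas that flag each other \cite{Reichardt}.
For definiteness, an ancilla in $|+\rangle$ controls CNOT gates onto qubits $1,2,3,4$ in four layers.
In the same layers, qubits $2,1,4,3$ control CNOT gates onto an ancilla in $|0\rangle$.
The ancillas are then measured in the $X$ and $Z$ bases, respectively.
We need the following property.

\smallskip
\noindent(P) A single fault that leaves $X$ errors on exactly two qubits of the line also flips the $Z$ outcome.
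\smallskip

Indeed, such a fault must spread from the first ancilla, and it leaves $X_3X_4$.
The error on qubit 3 appears before that qubit is coupled to the second ancilla, and the error on qubit 4 appears afterwards.
The same property holds with $X$ and $Z$ exchanged.

Every preparation, gate, idle period, and measurement is a location that may suffer a Pauli fault.
We assume that any $m$ given locations are all faulty with probability at most $p^m$.
This includes the depolarizing model of Ref.~\cite{NG2}.

As in that work, we prepare all data qubits in $|0\rangle$, perform steps $1,\dots,T$, and read out the data in the $Z$ basis.
The $X$-basis experiment is symmetric.
The $Z$ outcomes have the same distribution as in a classical circuit in which each $|+\rangle$ is a random bit and only the $X$ parts of the faults are kept.
Let $w_t\in H^{\otimes l}$ be the data bits after step $t$.
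On each line $\lambda$ of that step, the outcome and the new bits are
\begin{equation}
\begin{split}
o_t(\lambda)&=\langle\lambda,w_{t-1}\rangle+\mu,\\
w_t|_\lambda&=w_{t-1}|_\lambda+\xi\one+\epsilon .
\end{split}
\label{eq:model}
\end{equation}
Here $\xi$ is the random bit, and $(\epsilon,\mu)\in H\times\F$ is the sum of the effects of the faults on this line.
The random bits are what randomizes the gauge.

We add virtual steps at $t\le0$ and $t>T$, with $\xi=0$.
Preparation faults are assigned to step $0$ and readout faults to step $T$; the virtual steps have no other faults.
Thus $w_t=0$ for $t<0$, and $w_t$ is the readout for $t\ge T$.
The virtual outcomes are zero in the past and are computed from the readout in the future.
Let $\nu$ be the largest number of locations assigned to one line in one step, which is a constant.

Our decoders receive only the outcomes $o_t(\lambda)$, which carry no information on the stored logical values.
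They must predict all the logical flips $y_j=\langle\bar z_j,w_T\rangle$.
We write $P_{\rm fail}$ for the probability that any prediction is wrong.

We take $\epsilon$ modulo $\one$, and call a nonzero pair $(\epsilon,\mu)$ an \emph{elementary error} unless $\epsilon$ has weight two and $\mu=0$.
There are 12 per line and step, so the set $\Lambda$ of elementary errors at steps $0,\dots,T$ has size $3\cdot4^l(T+1)$.
By (P), each fault produces at most one.
Let $F\subseteq\Lambda$ consist of those produced an odd number of times.
Distinct elements of $F$ come from distinct faults, so
\begin{equation}
\Pr[S\subseteq F]\le(\nu p)^{|S|}\quad\text{for all }S\subseteq\Lambda .
\label{eq:ls}
\end{equation}

\subsection{Detectors}

If $v$ is a sum of $a(t)$-lines, let $o_t[v]$ be the sum of their outcomes at step $t$.
Take steps $s<t$, and let $B$ be the set of directions measured strictly between them.
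Let $v$ lie in the tensor product whose factor is $\{0,\one\}$ in the directions $a(s)$ and $a(t)$, $E$ in the other directions of $B$, and $H$ in the remaining directions.
Then $v$ has even overlap with every line measured at steps $s,\dots,t$.
By Eq.~(\ref{eq:model}),
\begin{equation}
D(s,t,v)=o_s[v]+o_t[v]
\label{eq:det}
\end{equation}
is independent of the random bits, is linear in $F$, and vanishes for $F=\emptyset$.
It is therefore a detector, and we say that $F$ \emph{triggers} it when its value is one.

We call a detector \emph{elementary of order $|B|$} if $a(s),a(t)\notin B$ and $v$ is a product of factors $\one$ in the directions $a(s)$ and $a(t)$, weight-two factors in $B$, and weight-one factors elsewhere.
If $v$ is also a sum of $a(\tau)$-lines for some $s<\tau<t$, then
\begin{equation}
D(s,t,v)=D(s,\tau,v)+D(\tau,t,v).
\label{eq:split}
\end{equation}
By splitting in this way and expanding $v$, any detector (\ref{eq:det}) becomes a sum of elementary ones of order at most $|B|$.

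The detectors of Ref.~\cite{NG2} are those with $a(s)=a(t)$.
We call them \emph{same-direction} detectors, and the others \emph{cross} detectors.
The simplest cross detector uses two consecutive steps in different directions.
Both measure the parity of each $4\times4$ plane spanned by those directions, and the two values must agree.
Its support has 16 qubits at every level.

To count detectors, suppose that $m$ other directions have been measured since the previous step in direction $a(t)$.
List them as $b_1,\dots,b_m$, from the most recent backwards.
Use the basis of $H$ formed by $\one,z_1,z_2$, and a weight-one vector, and consider product vectors $v$ with factor $\one$ in direction $a(t)$.
If the first factor in the list other than $z_1,z_2$ is $\one$, in direction $b_i$, then $v$ gives a detector starting at the last step in direction $b_i$.
If there is no such factor, it gives a same-direction detector.
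Hence at least
\begin{equation}
4^{l-1-m}\,(4^m+2^m)/2
\end{equation}
independent $Z$ detectors end at step $t$, compared with $4^{l-1-m}3^m$ same-direction ones.
The counts first differ at level 3, where the cyclic sequence has 20 detectors of both types per step instead of 18.
At high levels, more than half of the outcomes of that sequence yield detectors, whereas the same-direction detectors use a fraction $(3/4)^{l-1}$.

\section{Same-direction decoders}
\label{sec:same}

A \emph{same-direction decoder} is any decoder whose input consists of the same-direction detectors of $X$ and $Z$ type.
We include those at the time boundaries, which compare the first measurement in a direction with the prepared state, or the last one with the readout.
The neural decoders of Ref.~\cite{NG2} belong to this class.

\begin{theorem}
\label{thm:nogo}
Let $l\ge2$, and let each CNOT gate be followed by independent two-qubit depolarizing noise of rate $p\le15/16$.
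Run the cyclic or the palindromic sequence for at least two periods, and put $\rho=(3/4)^l$ or $\rho=2(3/4)^{\lfloor l/2\rfloor}$, respectively.
Every same-direction decoder satisfies
\begin{equation}
1-P_{\rm fail}\le 2^{-2^l}+4^l e^{-p/\rho}.
\end{equation}
\end{theorem}

Thus $P_{\rm fail}\to1$ as $l\to\infty$ for every fixed $p>0$, and even for $p=2l\rho$.

\begin{proof}
For the cyclic sequence, let $t$ be the last step of the first period, and put $\mathcal V=E^{\otimes l}$.
For the palindromic sequence, let $t$ be the first step in direction $k=\lfloor l/2\rfloor$ of the second period, and put
\begin{equation}
\mathcal V=H^{\otimes k}\otimes E^{\otimes(l-k)}+E^{\otimes k}\otimes H^{\otimes(l-k)}.
\end{equation}
In both cases $\dim\mathcal V\le\rho4^l$, and $\mathcal V$ contains every $\bar z_j$.

An $X$ error $e$ inserted after step $t$ affects only the $Z$ detectors that straddle this time, and changes each by $\langle v,e\rangle$.
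For same-direction detectors, these $v$ lie in $\mathcal V$.
In the cyclic case, $B$ contains all the other directions.
In the palindromic case, $B$ contains $k+1,\dots,l$ if the detector's direction is at most $k$, and contains $1,\dots,k$ otherwise.

We can realize the noise after a gate by applying, with probability at least $p$, a uniformly random two-qubit Pauli operator.
Call a data qubit \emph{erased} if this happens at its last gate in step $t$.
Condition on the erased set and on all the noise except the $X$ parts of these operators on the erased qubits.
Those parts form a uniformly random vector $e$ on the erased set.
If no nonzero vector of $\mathcal V$ vanishes on that set, then $v\mapsto\langle v,e\rangle$ is a uniformly random linear functional on $\mathcal V$.
The $\bar z_j$ are independent modulo the detector supports, which are sums of lines.
So the logical flips are uniform given the detectors, and the decoder succeeds with probability $2^{-2^l}$.

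It remains to bound the probability that such a nonzero vector exists.
Let $\mathcal V'\subseteq\mathcal V$ be a subspace whose supports have union $S$.
Choose a set $J$ of $\dim\mathcal V$ qubits on which restriction of $\mathcal V$ is injective.
Permuting the four positions in each direction preserves $\mathcal V$, so $\dim\mathcal V'\le|S\cap\pi J|$ for every such permutation $\pi$.
These permutations act transitively, and averaging gives $\dim\mathcal V'\le\rho|S|$.

Now erase the qubits at independent exponential times of mean one.
Let $\mathcal V_\tau$ be the subspace that vanishes on the qubits erased by time $\tau$.
Its dimension drops by one at a rate equal to the size of its support, which is at least $\dim\mathcal V_\tau/\rho$.
Hence $\mathbb E\dim\mathcal V_\tau\le4^le^{-\tau/\rho}$.
At $\tau=p$ each qubit has been erased with probability at most $p$, so the required probability is at most $4^le^{-p/\rho}$.
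\end{proof}

The proof with $\mathcal V=E^{\otimes l}$ also applies to independent bit flips decoded from perfect stabilizer syndromes.
The threshold estimates of $2\%$ in Ref.~\cite{NG1} and $0.2\%$ in Ref.~\cite{NG2} therefore describe crossings at finite levels.
With the same inputs, they cannot persist as the level grows.

\section{Recurrent decoders}
\label{sec:rec}

\subsection{Logical paths}

Fix a logical qubit $j$.
Its $Z$ operator has the $2^l$ disjoint representatives
\begin{equation}
v(c)=\bigotimes_a(z_{j_a}+c_a\one),\qquad c\in\F^l,
\end{equation}
which also underlie the static distance proof of Ref.~\cite{Bharti}.
We extend them in time, in the spirit of the disjointness of Ref.~\cite{JKY}.

Let $\delta_a\in\F^l$ be the $a$th unit vector.
The vector $v(c)+v(c+\delta_{a(t)})$ is a sum of $a(t)$-lines, and we write $o_t(c)$ for the sum of their outcomes.
A \emph{path} is a sequence with $c_t\in\{c_{t-1},c_{t-1}+\delta_{a(t)}\}$.
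Let $Y$ be the sum of $o_t(c_t)$ over the steps at which the path changes its label.
For a path from $c_s$ to $c_t$, Eq.~(\ref{eq:model}) gives
\begin{equation}
\langle v(c_s),w_s\rangle+\langle v(c_t),w_t\rangle=Y+\eta ,
\label{eq:path}
\end{equation}
where $\eta$ is the parity of the number of errors in $F$ that \emph{hit} the path.
An error $(\epsilon,\mu)$ at step $\tau$ hits the path if its line lies in $v(c_\tau)+v(c_\tau+\delta_{a(\tau)})$ and
\begin{equation}
\langle v(c_\tau),\epsilon\rangle+\mu\,[c_\tau\ne c_{\tau-1}]=1 .
\label{eq:hit}
\end{equation}
A \emph{random path} starts at a uniform label and makes each choice with probability $1/2$.

\begin{lemma}
\label{lem:hit}
An elementary error hits a random path with probability at most $1/d$.
\end{lemma}

\begin{proof}
There are $2d$ equally likely moves $c_{\tau-1}\to c_\tau$, and only four involve the line of the error.
On these four, the left side of Eq.~(\ref{eq:hit}) is an affine function of two bits.
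It is identically one only if $\mu=0$ and $\epsilon$ is odd on both halves of the line.
Then $\epsilon$ has weight two and the error is not elementary.
So at most two moves are hit.
\end{proof}

\begin{lemma}
\label{lem:dist}
If $F$ triggers no detector and flips a logical qubit, then $|F|\ge d$.
\end{lemma}

\begin{proof}
Suppose $y_j=1$.
Take any path through steps $0,\dots,T$, and extend it through the virtual steps so that it starts and ends at $c=0$.
Equation~(\ref{eq:path}) gives $Y+\eta=1$.

For $S\subseteq[l]$, let $v_S$ have factor $\one$ in $S$ and $z_{j_a}$ elsewhere.
Then $v(c)$ is the sum of $v_S$ over the subsets $S$ of the support of $c$.
Along the path, each $v_S$ with $S\ne\emptyset$ enters and leaves this sum alternately, at steps whose directions lie in $S$.
Thus $Y$ is a sum of terms $o_s[v_S]+o_t[v_S]$.
Each is a detector, because $v_S\in E^{\otimes l}$.
Hence $Y=0$, and every path is hit.
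Lemma~\ref{lem:hit} gives $|F|\ge d$.
\end{proof}

A logical $X$ operator of weight $d$ attains this bound, so the circuit-level distance is exactly $d$.
Its two halves give the same outcomes but different logical flips.
Under depolarizing noise, no decoder can therefore achieve $P_{\rm fail}=o(p^{d/2})$ as $p\to0$.

\subsection{Results}

The recurrent decoder takes a vote over all paths.
For each $j$ it keeps $d$ hidden values, starting from $\psi_{-1}(c)=1$, and updates them in exact arithmetic by
\begin{equation}
\psi_t(c)=\tfrac12\bigl[\psi_{t-1}(c)+(-1)^{o_t(c)}\psi_{t-1}(c+\delta_{a(t)})\bigr].
\end{equation}
It predicts $y_j=0$ if $\psi_{T+\kappa l}(0)>0$, and $y_j=1$ otherwise.
There is no parameter to train.

Divide $F$ into \emph{bursts}, separating them wherever $\kappa l$ consecutive steps are free of errors.

\begin{theorem}
\label{thm:rec}
The recurrent decoder succeeds whenever every burst has fewer than $d/2$ errors.
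For all $T$,
\begin{equation}
P_{\rm fail}\le(T+1)\bigl[3(\kappa l+1)4^l\nu p\bigr]^{d/2}.
\end{equation}
\end{theorem}

\begin{proof}
The value $\psi_t(c)$ is the mean of $(-1)^Y$ over the paths from $t=-1$ that end at $c$.
By Eq.~(\ref{eq:path}), $\phi_t(c)=(-1)^{\langle v(c),w_t\rangle}\psi_t(c)$ is the mean of $(-1)^\eta$ over the same paths.
An error-free step averages $\phi$ over the coordinate $c_{a(t)}$.
Any $\kappa l$ consecutive steps contain every direction, so $\phi$ is constant just before each burst and at the end.

A burst with $f$ errors multiplies this constant by the mean of $(-1)^\eta$ over random paths through the burst.
By Lemma~\ref{lem:hit}, this factor is at least $1-2f/d>0$.
So $\phi$ ends positive, and $\psi_{T+\kappa l}(0)$ has the sign $(-1)^{y_j}$.

A failure thus requires $d/2$ errors, each at most $\kappa l$ steps after the previous one.
There are at most $|\Lambda|[3\cdot4^l(\kappa l+1)]^{d/2-1}$ such sets, and Eq.~(\ref{eq:ls}) completes the proof.
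\end{proof}

At each fixed level, the error rate per round thus has the optimal order in $p$, however long the sequence is.
The bound does not give a threshold, because the bracket grows with $l$.

\section{Minimum-weight decoders}
\label{sec:mw}

The minimum-weight decoder finds a smallest set $\hat F\subseteq\Lambda$ that triggers the same detectors as $F$, including the cross detectors.
It outputs the logical flips of $\hat F$.

\begin{theorem}
\label{thm:mw}
For every level, every $\kappa$-mixing sequence, and every $T$, the minimum-weight decoder satisfies
\begin{equation}
P_{\rm fail}\le(T+1)\,(p/p_0)^{d/2},\qquad p_0=\frac{2^{-55}}{\kappa^6\nu}.
\end{equation}
\end{theorem}

We follow the method of counting irreducible undetectable sets \cite{Dumer}.
That method normally requires detectors of bounded size.
Here we show instead that large detectors are seldom needed to hold such a set together.

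\subsection{Detector hierarchy}

The first lemma adapts the disjoint check sums of Reed's decoder \cite{Reed}.

\begin{lemma}
\label{lem:order}
Suppose that $C\subseteq\Lambda$ triggers an elementary detector of order $k$ and none of lower order.
Then $|C|\ge2^{k-1}$.
\end{lemma}

\begin{proof}
Let $D(s,t,v)$ be the triggered detector.
For $b\in B$, replace the weight-two factor $v_b$ by its complement $v_b+\one$.
This adds a detector whose factor in direction $b$ is $\one$.
Split the added detector by Eq.~(\ref{eq:split}) at every step in direction $b$.
The pieces are sums of elementary detectors of order below $k$, so they vanish.
The new detector is therefore also triggered.

Repeating this gives $2^k$ triggered detectors with disjoint supports.
A line meets at most two of these supports, and an error can trigger a detector only if its line meets the support.
\end{proof}

Call two elementary errors \emph{$k$-adjacent} if some elementary detector of order at most $k$ is triggered by each of them alone.
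Orders are at most $l-1$, so by the mixing condition such a detector spans at most $\kappa k+2$ steps.
Given one error, there are at most $(\kappa k+2)^3$ choices for $s$, $t$, and the step of the other.
Both errors lie in one subcube spanned by at most $k+2$ directions, which has at most $4^{k+1}$ lines in each direction.
The number of errors $k$-adjacent to a given one is thus at most
\begin{equation}
12(\kappa k+2)^3\,4^{k+1}\le384\,\kappa^3\,32^k .
\label{eq:degree}
\end{equation}

A nonempty set $C\subseteq\Lambda$ is \emph{irreducible} if it triggers no detector, while each nonempty proper subset triggers one.

\begin{lemma}
\label{lem:count}
There are at most $|\Lambda|(2^{24}\kappa^3)^n$ irreducible sets of size $n$.
\end{lemma}

\begin{proof}
Let $C$ be such a set, and let $m_k$ be the number of its connected components under $k$-adjacency.
All errors of $C$ that trigger a given elementary detector of order at most $k$ lie in one component, and their number is even.
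So no component triggers such a detector.
In particular, $m_{l-1}=1$.
If $m_k\ge2$, irreducibility forces each component to trigger an elementary detector of higher order, and Lemma~\ref{lem:order} shows that it has at least $2^k$ elements.
In all cases, $m_k-1\le n2^{-k}$.

Build a spanning tree of $C$ by joining components through $0$-adjacent pairs, then through $1$-adjacent pairs, and so on.
Label each edge with the value of $k$ at which it was added.
Exactly $m_k-1$ edges have labels above $k$, so the labels sum to
\begin{equation}
\sum_{k\ge0}(m_k-1)\le2n .
\end{equation}
There are $|\Lambda|$ choices for the root, at most $4^n$ for the shape of the rooted ordered tree, and at most $\binom{3n-1}{n-1}\le8^n$ for the labels.
By Eq.~(\ref{eq:degree}), there are then at most $(384\kappa^3)^n32^{2n}$ choices for the other vertices.
Finally, $4\cdot8\cdot384\cdot32^2<2^{24}$.
\end{proof}

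\subsection{Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
We may assume $p<p_0$.
The symmetric difference of $F$ and $\hat F$ triggers no detector, so it is a disjoint union of irreducible sets.
If decoding fails, one of these sets, $C$, flips a logical qubit.
By Lemma~\ref{lem:dist}, $|C|\ge d$.
At least half of $C$ lies in $F$, since otherwise adding $C$ to $\hat F$ modulo 2 would give a smaller solution.
For a given $C$ of size $n$, this has probability at most $2^n(\nu p)^{n/2}$.
Lemma~\ref{lem:count} gives
\begin{align}
P_{\rm fail}&\le|\Lambda|\sum_{n\ge d}\bigl(2^{25}\kappa^3\sqrt{\nu p}\bigr)^n\notag\\
&\le6d^2(T+1)\bigl(2^{50}\kappa^6\nu p\bigr)^{d/2}.
\end{align}
The theorem follows from $6d^2\le32^{d/2}$.
\end{proof}

Theorems~\ref{thm:nogo} and \ref{thm:mw} apply to the same circuits.
Including the cross detectors thus changes the threshold from zero to a positive constant, with no change to the quantum operations.

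\section{Majority decoders}
\label{sec:maj}

We now obtain a threshold in polynomial time.
Let $\log^*l$ be the number of times $\log_2$ must be applied to $l$ to reach a value at most one.

\begin{theorem}
\label{thm:maj}
There is a constant $p_1>0$, depending only on $\kappa$ and $\nu$, with the following property.
For every $l\ge2$, every $\kappa$-mixing sequence, and every $T$, the majority decoder defined below satisfies
\begin{equation}
P_{\rm fail}\le(T+1)\,(p/p_1)^{\gamma d},\qquad\gamma=2^{-O(\log^*l)}.
\end{equation}
Its running time is polynomial in $4^l$ and linear in $T$.
\end{theorem}

The decoder works in stages, each covering longer time intervals with fewer errors than the last.
The analysis resembles level reduction \cite{AGP}, but the stages are formed from overlapping intervals of the measurement sequence.
Property (P) is not needed.

\subsection{Architecture}

Each logical qubit $j$ is decoded separately.
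Label a physical qubit by $(c,u)\in\F^l\times\F^l$, where $v(c)$ is the representative containing it and $u_a$ distinguishes the two positions of $v(c)$ in direction $a$.
For $U\subseteq[l]$, let $\Sigma_U$ denote summation modulo 2 over the $u_a$ with $a\in U$.
For example, $\Sigma_{[l]}w(c)=\langle v(c),w\rangle$.

A \emph{stage} has windows $W_n\subseteq[l]$ and overlaps $V_n\subseteq W_n\cap W_{n+1}$, for $n\in\mathbb Z$.
It also has binary functions $g_n$ and $h_n$ of $(c,u)$, which the decoder does not know.
The function $g_n$ is independent of $c_a,u_a$ for $a\in W_n$, and $h_n$ is independent of $c_a,u_a$ for $a\in V_n$.
The decoder holds estimates $\alpha_n$ and $\beta_n$, whose correct values are
\begin{equation}
\begin{split}
\alpha_n^{\rm true}&=g_n+\Sigma_{W_n\setminus V_{n-1}}h_{n-1},\\
\beta_n^{\rm true}&=g_n+\Sigma_{W_n\setminus V_n}h_n .
\end{split}
\label{eq:stage}
\end{equation}

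An \emph{entry} is the value of an estimate at one $c\in\F^l$ and one choice of the $u_a$ with $a\notin W_n$.
The first function in Eq.~(\ref{eq:stage}) is independent of $c_a$ for $a\in V_{n-1}$, and the second is independent of $c_a$ for $a\in V_n$.
The estimates will share this property.
Their entries therefore form \emph{blocks}, of size $2^{|V_{n-1}|}$ or $2^{|V_n|}$, that are right or wrong together.

At stage 0, for step $t$ with $a=a(t)$, we take
\begin{equation}
\begin{gathered}
W_t=\{a\},\quad V_t=\emptyset,\quad h_t=w_t,\\
g_t=\Sigma_{\{a\}}w_{t-1}\big|_{c_a=0},\quad \alpha_t=\beta_t=c_a\,o_t(\lambda),
\end{gathered}
\end{equation}
where $\lambda$ is the $a$-line through $(c,u)$.
By Eq.~(\ref{eq:model}), the four entries belonging to a line are right unless it has a fault in that step.

To pass to the next stage, choose an integer $r\ge2$ and set
\begin{equation}
\begin{gathered}
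W'_m=W_{mr}\cup W_{mr+1}\cup\dots\cup W_{mr+r},\\
V'_{m-1}=W_{mr},\qquad h'_{m-1}=g_{mr}.
\end{gathered}
\label{eq:merge}
\end{equation}
A \emph{cell} is a choice of $m$ and of all coordinates $c_a,u_a$ outside $W=W'_m$.
Its \emph{inputs} are the entries of $\beta_i$ and $\alpha_{i+1}$ with these coordinates, for $mr\le i<mr+r$.
Each old block is an input of exactly one cell.
In each cell, with $N=2^{|W|}$, the decoder performs three operations.

\smallskip
(i) For $c,c'\in\F^W$, let $c^{(i)}$ agree with $c'$ on $W_{mr}\cup\dots\cup W_i$ and with $c$ elsewhere.
Compute the $N\times N$ binary matrix
\begin{equation}
M(c,c')=\sum_i\bigl(\Sigma_{W\setminus W_i}\beta_i+\Sigma_{W\setminus W_{i+1}}\alpha_{i+1}\bigr)(c^{(i)}),
\label{eq:M}
\end{equation}
where $i$ runs over $mr\le i<mr+r$.

(ii) For each pair $(c_0,c_0')$, form
\begin{equation}
\begin{split}
\tilde\alpha(c)&=M(c,c_0'),\\
\tilde\beta(c')&=M(c_0,c')+M(c_0,c_0').
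\end{split}
\end{equation}
Keep a pair for which $\tilde\alpha(c)+\tilde\beta(c')$ differs from $M(c,c')$ in the fewest places.

(iii) Obtain $\alpha'_m$ and $\beta'_m$ by replacing $\tilde\alpha$ and $\tilde\beta$ with their majority values on each new block, breaking ties in a fixed way.

\begin{lemma}
\label{lem:cell}
If a cell has $X$ wrong input entries, the bit $g'_m$ of that cell can be defined so that it has at most $20X$ wrong output entries.
\end{lemma}

\begin{proof}
Put $G=\Sigma_{W\setminus W_{mr}}g_{mr}$ and $G'=\Sigma_{W\setminus W_{mr+r}}g_{mr+r}$.
The correct outputs are $g'_m+G$ and $g'_m+G'$.

Substitute Eq.~(\ref{eq:stage}) into Eq.~(\ref{eq:M}).
Each $h_i$ cancels within one term.
Each interior $g_i$ cancels between two terms, because $c^{(i-1)}$ and $c^{(i)}$ differ only in $W_i$.
The first label $c^{(mr)}$ agrees with $c$ outside $W_{mr}$, and the last agrees with $c'$ outside $W_{mr+r}$.
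Correct inputs therefore give the matrix $M^*(c,c')=G(c)+G'(c')$.

For uniform $(c,c')$, each $c^{(i)}$ is uniform.
So one wrong input entry changes $N$ elements of $M$, and $M$ differs from $M^*$ in at most $NX$ places.

In operation (ii), the disagreement at $(c,c')$ is the sum of $M+M^*$ over the four points $(c,c')$, $(c,c_0')$, $(c_0,c')$, and $(c_0,c_0')$.
On average over $(c_0,c_0')$, there are thus at most $4NX$ disagreements.
For the chosen pair, $\tilde\alpha(c)+\tilde\beta(c')$ differs from $M^*$ in at most $5NX$ places.

Let $x$ and $x'$ count the places where $\tilde\alpha\ne g'_m+G$ and $\tilde\beta\ne g'_m+G'$.
Flipping $g'_m$ replaces $x+x'$ by $2N-x-x'$, so we can define $g'_m$ to make $x+x'\le N$.
Then
\begin{equation}
5NX\ge x(N-x')+x'(N-x)\ge\tfrac12N(x+x'),
\end{equation}
which gives $x+x'\le10X$.
A majority is wrong only if at least half of its block is wrong, so operation (iii) at most doubles this number.
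\end{proof}

\subsection{Results}

For a set $S$ of blocks, let $\|S\|$ be its total number of entries.
Call a stage \emph{$q$-reliable} if, for every $S$, the blocks of $S$ are all wrong with probability at most $q^{\|S\|}$.
For $\nu p\le1$, stage 0 is $q_0$-reliable with $q_0=(\nu p)^{1/4}$.

\begin{lemma}
\label{lem:rel}
Suppose that a stage is $q$-reliable, its blocks have size at least $s$, and each cell has at most $Q$ input blocks.
If $Qq^{s/2}\le1/2$, the next stage is $q^{1/40}$-reliable.
\end{lemma}

\begin{proof}
Take a set of new blocks, with $x_\sigma>0$ entries in each cell $\sigma$ that it meets.
If they are all wrong, Lemma~\ref{lem:cell} gives in each such cell a nonempty set $S_\sigma$ of wrong input blocks with $\|S_\sigma\|\ge x_\sigma/20$.
Different cells have disjoint inputs.
By a union bound, the probability is at most
\begin{equation}
\prod_\sigma\sum_{S_\sigma}q^{\|S_\sigma\|}
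\le\prod_\sigma q^{x_\sigma/40}\bigl[(1+q^{s/2})^Q-1\bigr].
\end{equation}
Each bracket is at most $e^{1/2}-1<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
We first choose the scales.
Round $\kappa$ up to a power of two, and put
\begin{equation}
b_1=16,\quad b_2=32,\quad b_{k+2}=2^{b_k/2}.
\end{equation}
These are increasing powers of two, so $b_k\ge2^{k+3}$.
Let $K-1$ be the first index with $b_{K-1}\ge l$.
Since $b_{k+4}\ge2^{b_k}$, we have $K=O(\log^*l)$.
Replace $b_{K-1}$ by the least power of two that is at least $\max(l,16)$, and $b_K$ by twice this value.
Neither replacement is an increase.

Set $L_0=1$ and $L_k=\kappa b_k$, and pass from stage $k$ to stage $k+1$ with $r=L_{k+1}/L_k$.
By Eq.~(\ref{eq:merge}), window $n$ of stage $k$ consists of the directions measured from step $nL_k$ to step $nL_k+L_1+\dots+L_k$.
This interval has between $L_k$ and $2L_k$ steps, so
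\begin{equation}
\min(l,L_k/\kappa)\le|W_n|\le2L_k .
\label{eq:size}
\end{equation}

Next we apply Lemma~\ref{lem:rel} for $k=0,\dots,K-1$.
The number of input blocks of a cell is at most $2r4^{|W|}\le2^{5L_{k+1}}$.
Let $s_k$ be the smallest block size at stage $k$.
If that stage is $q_0^{1/40^k}$-reliable, the lemma applies whenever
\begin{equation}
\log_2(1/q_0)\ge12\cdot40^kL_{k+1}/s_k .
\label{eq:cond}
\end{equation}
For $k=0,1$, the right side is at most a constant times $\kappa$.
For $k\ge2$, the overlaps are windows of stage $k-1$, so $s_k\ge2^{b_{k-1}}$, while $L_{k+1}\le\kappa2^{b_{k-1}/2}$.
The right side is then at most $12\kappa\,40^k2^{-2^{k+1}}\le75\kappa$.
Thus Eq.~(\ref{eq:cond}) holds at all stages once $p$ is below a constant depending only on $\kappa$ and $\nu$.

At stage $K$, Eq.~(\ref{eq:size}) shows that every overlap, and hence every window, equals $[l]$.
Each $g_n$ is now a single bit.
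Each $\alpha_n$ or $\beta_n$ is one block of size $d$, and is wrong with probability at most $(\nu p)^{\gamma d}$, where $\gamma=40^{-K}/4$.
When these estimates are right,
\begin{equation}
g_n+g_{n+1}=\beta_n+\alpha_{n+1}.
\label{eq:chain}
\end{equation}

It remains to recover $y_j$.
Take $n_0=-2$ and $n_1=\lfloor T/L_K\rfloor+1$.
These two windows involve only fault-free virtual steps, so by Lemma~\ref{lem:cell} all estimates built from those steps are right.
For $n=n_0,n_1$, apply the first line of Eq.~(\ref{eq:stage}) and $h'_{m-1}=g_{mr}$ repeatedly down to stage 0.
Evaluating at $c=0$ gives
\begin{equation}
g_n=\langle\bar z_j,w_{nL_K-1}\rangle+\sum_{k=0}^K\bigl(\Sigma_{[l]\setminus W^{(k)}}\alpha^{(k)}\bigr)(0),
\label{eq:end}
\end{equation}
where $W^{(k)}$ and $\alpha^{(k)}$ have index $nL_K/L_k$ at stage $k$.
The last sum is known to the decoder.
The first term is $0$ for $n_0$ and $y_j$ for $n_1$.
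The decoder obtains $g_{n_0}+g_{n_1}$ by summing Eq.~(\ref{eq:chain}), and then obtains $y_j$ from Eq.~(\ref{eq:end}).

This uses at most $2(T+3)$ estimates of stage $K$ for each of the $2^l$ logical qubits, so
\begin{equation}
P_{\rm fail}\le2^{l+1}(T+3)(\nu p)^{\gamma d}.
\end{equation}
The ratio $\gamma d/l$ is bounded below by a positive constant, so the factor $3\cdot2^{l+1}$ can be absorbed into $p_1$.

Finally, a cell costs $O(N^4+rN^2)$ operations, and a window has $4^l/N^2$ cells, with $N\le2^l$.
Only $T+O(\kappa l)$ steps are processed, and $r=O(\kappa l)$.
This gives the stated running time.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that the $[\![4,2,2]\!]$ subsystem MHC codes have a threshold under circuit-level noise, using only their weight-four checks.
For the cyclic and palindromic sequences, its existence depends on the information given to the decoder.
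Same-direction detectors allow no threshold, however the decoder is designed or trained.
With the cross detectors, every $\kappa$-mixing sequence has a threshold that is independent of the level.

The minimum-weight decoder attains this threshold together with the optimal exponent $d/2$.
The majority decoder also has a threshold, runs in polynomial time, and loses a factor $2^{O(\log^*l)}$ in the exponent.
The recurrent decoder attains $d/2$ at each fixed level without training.
All three bounds hold for any number of rounds.

Two questions remain.
We have not found one polynomial-time decoder with both a threshold and the exponent $d/2$.
Our constants also give no useful estimate of the actual threshold.
A natural next step is to supply the cross detectors, which first add information at level 3, to neural decoders and to measure the gain at practical error rates.

\end{document}
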